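\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\kbar}{\overline{\mathbb{F}}_p}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\gal}{\operatorname{Gal}}
\newcommand{\vh}{{\mathbf h}}
\newcommand{\eps}{\varepsilon}

\title[Poisson spacings for value sets of polynomials]
{A short proof of Poisson spacings for value sets of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kurlberg proved that the values of an integer polynomial modulo a square
free integer have Poisson spacings when their mean spacing tends to
infinity. We give a short proof of his estimate for the correlation
functions, with the same error term. The points of a configuration are
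added one at a time. This reduces the problem to a single sum over an
interval, which is estimated by the Cauchy--Schwarz inequality.
\end{abstract}

\maketitle

\section{Introduction}

Fix $f\in\Z[x]$ of degree $n\ge2$. For square free $q$, write
$\Omega_q=f(\Z/q\Z)$ for the set of values of $f$ modulo $q$, and
$s_q=q/|\Omega_q|$ for their mean spacing. We are interested in how
closely $\Omega_q$ resembles a random set on the scale $s_q$, as
$s_q\to\infty$. (For linear $f$ the mean spacing stays bounded.)

The squares modulo a large prime are distributed locally like a random
set of density $1/2$, by work of Davenport \cite{D}. For squares modulo a
square free $q$ with many prime factors, Kurlberg and Rudnick \cite{KR}
obtained Poisson statistics, and Granville and Kurlberg \cite{GK} did the
same for polynomials with $n-1$ distinct critical values. Kurlberg
\cite{K} then settled the general case. It is harder because the events
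$t\in\Omega_p$ and $t+h\in\Omega_p$ can be correlated for a fixed
$h\neq0$ and all large primes $p$; an example is $f=x^4-2x^2$, $h=1$
\cite{GK}. Our aim is to give a simpler proof of the main theorem
of~\cite{K}.

For a finite set $S\subset\Z$ put
$$
N(S,q):=|\{t\in\Z/q\Z: t+a\in\Omega_q\text{ for all }a\in S\}|.
$$
This is unchanged when $S$ is translated, and it is multiplicative in $q$
by the Chinese remainder theorem. For
$\vh=(h_1,\dots,h_{k-1})\in\Z^{k-1}$ we set $h_0=0$ and
$N_k(\vh,q):=N(\{h_0,\dots,h_{k-1}\},q)$.

Let $P(t)\in\Z[t]$ be the discriminant of $f(x)-t$ with respect to $x$.
It has degree $n-1$, and its roots are the critical values of $f$. Put
$$
\Delta(y):=\operatorname{Res}_t\bigl(P(t),P(t+y)\bigr),\qquad
\Delta_S(y):=\prod_{a\in S}\Delta(y-a).
$$
Thus $\Delta\in\Z[y]$ has degree $(n-1)^2$, and its roots are the
differences of critical values. Implied constants may depend on $f$ and
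$k$, but never on $p$, $q$, $S$ or $h$. A prime is \emph{large} if it
exceeds a bound depending only on $f$ and $k$.

We need two results modulo primes. The first describes the effect of
adding one point to an arbitrary configuration.

\begin{thm}\label{thm:local}
Let $S\subset\Z$ with $1\le|S|\le k$, and let $p$ be a large prime.
\begin{enumerate}
\item[(a)] We have $N(S,p)\gg p$.
\item[(b)] If $p\nmid\Delta_S(h)$, then
$N(S\cup\{h\},p)=N(S,p)/s_p+O(\sqrt p)$.
\end{enumerate}
\end{thm}

The second is the case $k=2$ of \cite[Proposition~2]{K}, with an explicit
constant.

\begin{prop}\label{prop:pair}
There is a constant $C_0\in(0,1)$, for example $C_0=1-n^{-3}$, such that
\begin{equation}\label{eq:pair}
N_2(h,p)\le C_0|\Omega_p|+O(\sqrt p)
\end{equation}
for all primes $p$ with $s_p>1$ and all $h\not\equiv0\pmod p$.
\end{prop}

The $k$-level correlation function of a set $X\subset\R^{k-1}$ is
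$$
R_k(X,q):=\frac1{|\Omega_q|}\sum_{\vh\in s_qX\cap\Z^{k-1}}N_k(\vh,q).
$$
As in \cite{K}, the primes with $s_p=1$ are removed from $q$ at the
outset (see Section~\ref{sec:mean}), and $\omega(q)$ denotes the number
of prime factors of $q$. We can now state the main theorem.

\begin{thm}[{\cite[Theorem~3]{K}}]\label{thm:main}
Let $k\ge2$, and let $X\subset\R^{k-1}$ be a bounded convex set such that
$0,x_1,\dots,x_{k-1}$ are distinct for every $x\in X$. Let $C_0$ be any
constant for which Proposition~\ref{prop:pair} holds. Then, as
$s_q\to\infty$ with $q$ square free,
$$
R_k(X,q)=\vol(X)+
O_{f,k,X}\left(s_q^{-1/2+o(1)}+C_0^{\omega(q)(1-o(1))}\right).
$$
\end{thm}

The boundedness of $X$, and the dependence of the implied constant on
$X$, are implicit in \cite{K}.

Spacings are Poissonian as soon as $R_k(X,q)\to\vol(X)$ for every $k$ and
every box $X=\{x:0<x_i-x_{i-1}\le b_i\text{ for }1\le i<k\}$, where
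$x_0=0$; see \cite[Appendix~A]{KR} and \cite[Section~2]{GK}.
Theorem~\ref{thm:main} applies to these boxes, so it has the following
consequence.

\begin{thm}[{\cite[Theorem~4]{K}}]
Fix $k\ge1$. As $s_q\to\infty$ with $q$ square free, $k$ consecutive gaps
of $\Omega_q$, divided by $s_q$, converge in distribution to $k$
independent exponential variables of mean one.
\end{thm}

\subsection{Remarks on the mean spacing}\label{sec:mean}
Modulo a large prime, $f$ takes each value at most $n$ times. Hence
$s_p\ll1$, and $s_q\to\infty$ forces $\omega(q)\to\infty$. In the other
direction, Wan \cite{W} proved that a polynomial of degree $n$ over $\fp$
which is not a permutation omits at least $(p-1)/n$ values. So for
large~$p$,
\begin{equation}\label{eq:wan}
s_p>1\quad\Longrightarrow\quad 1-\frac1{s_p}\ge\frac1n-\frac1{np}.
\end{equation}

If $s_p=1$, then $N(S,p)=|\Omega_p|=p$ for all $S$, and removing $p$ from
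$q$ changes neither $s_q$ nor $R_k(X,q)$. These primes are excluded in
the same way in \cite[Lemmas~11 and~12]{K}. Note that \eqref{eq:pair} can
hold for only finitely many of them. Thus, if a constant $C_0<1$
satisfies \eqref{eq:pair} for \emph{all} primes, the removal changes
$\omega(q)$ by $O(1)$, and Theorem~\ref{thm:main} holds without it.

\subsection{Related results}
The proofs in \cite{KR,GK,K} sum over all coordinates of $\vh$ at once.
They must therefore keep track of which differences $h_i-h_j$ are
exceptional modulo which primes. In \cite{K} this is done by partitioning
$\Z^{k-1}$ by means of affine lattices indexed by labelled forests, one
forest for each prime and one for exact equalities, and counting lattice
points in each part.

Here Theorem~\ref{thm:local}(a) lets us divide by $N(S,p)$, whatever
coincidences occur inside $S$. We then average the ratio
$N(S\cup\{h\},q)/N(S,q)$ over the single variable $h$
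(Lemma~\ref{lem:one}). This one estimate gives the main term and also
controls the exceptional tuples, so no partition or lattice point count
is needed. In addition, Proposition~\ref{prop:pair} follows from a
triangle inequality, in place of the irreducibility theorem and the point
count on the curve $f(x)=f(y)+h$ in \cite[Section~3]{K}.

Several ideas are borrowed. Adding one shift at a time is how Pintz
\cite{P} treats Gallagher's average of the singular series. The proof of
Theorem~\ref{thm:local}(b) is a condensed form of the ramification
argument of \cite[Section~2]{K}, which builds on Cohen \cite{C}. The
expansion into mean zero functions indexed by the divisors of $q$ is
taken from \cite{GK,K}, and our use of the size of $\Delta_S(h)$
corresponds to the norm bound in \cite[Lemma~17]{K}. Expanding the roots
of $f(y)-t$ at infinity is a classical device (see, e.g., \cite{F}). The
triangle inequality in Section~\ref{sec:pair} is familiar in additive
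number theory from the work of Erd\H os and Heilbronn \cite{EH}.

Apart from Wan's bound, the proof of Theorem~\ref{thm:main} quotes only
Hensel's lemma, the Riemann--Hurwitz formula and the Chebotarev density
theorem.

\section{Proof of Theorem~\ref{thm:local}}

We use the Chebotarev theorem in the following form
\cite[Proposition~6.4.8]{FJ}; see also \cite[Corollary~1.3]{Ko}.
\emph{Let $L/\fp(t)$ be a finite Galois extension, let $\Gamma$ be the
set of elements of its Galois group that act as $z\mapsto z^p$ on the
constants of $L$, and let $C\subset\Gamma$ be a union of conjugacy
classes. The number of $\tau\in\fp$ such that the place $t=\tau$ is
unramified and has its Frobenius class in $C$ is
$p|C|/|\Gamma|+O(\sqrt p)$. The implied constant depends only on the
degree and the genus of $L$.}

As $p$ is large, we may assume that $p>n$ and that $f$, $P$ and $\Delta$
keep their degrees modulo $p$. We work inside the Laurent series field
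$\kbar((1/x))$, with $t=f(x)$. Let $\phi$ be the automorphism of this
field that raises every coefficient to the $p$-th power.

For $a\in\Z$, consider $x^{-n}(f(xz)-f(x)-a)$ as a polynomial in $z$ over
$\fp[[1/x]]$. Modulo $1/x$ it is a nonzero constant times $z^n-1$. By
Hensel's lemma it has $n$ distinct roots in $\kbar[[1/x]]$, and the root
lifting $z=1$ lies in $\fp[[1/x]]$. Hence the set $Z_a$ of roots of
$f(y)-t-a$ in $\kbar((1/x))$ has $n$ elements, and
\begin{equation}\label{eq:fix}
\text{$\phi$ permutes $Z_a$ with a fixed point, for every $a$.}
\end{equation}

Let $L_S$ be the field generated over $\fp(t)$ by the $Z_a$ with
$a\in S$. Put $\overline L_S=\kbar L_S$ and
$G_S=\gal(\overline L_S/\kbar(t))$. For $L=L_S$, restriction identifies
the coset $\phi G_S$ with $\Gamma$. The degree of $L_S/\fp(t)$ divides
$n!^{|S|}$, so all ramification is tame. A finite place $t=\tau$ can
ramify only if $\prod_{a\in S}P(\tau+a)=0$. By Riemann--Hurwitz, the
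genus of $L_S$ is therefore $O(1)$.

If $\tau\in\fp$ is not a root of this product and $a\in S$, the elements
of $Z_a$ reduce, at a place above $\tau$, to the $n$ distinct roots of
$f(y)-\tau-a$. So $\tau+a\in\Omega_p$ exactly when the Frobenius at that
place has a fixed point in $Z_a$. The Chebotarev theorem now gives
\begin{equation}\label{eq:cheb}
N(S,p)=\rho(S)\,p+O(\sqrt p),
\end{equation}
where $\rho(S)$ is the proportion of $g\in G_S$ such that $\phi g$ has a
fixed point in $Z_a$ for every $a\in S$. By \eqref{eq:fix}, $g=1$ is such
an element. Hence $\rho(S)\ge n!^{-k}$, which proves (a).

Now suppose that $p\nmid\Delta_S(h)$. Then $P(t+h)$ and
$\prod_{a\in S}P(t+a)$ have no common root in $\kbar$. So
$E=\overline L_S\cap\overline L_{\{h\}}$ is a tame extension of
$\kbar(t)$, unramified away from infinity. If it has degree $m$ and genus
$g_E$, Riemann--Hurwitz gives
$$
-2\le 2g_E-2\le-2m+(m-1),
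$$
so $m=1$. Restriction thus identifies $G_{S\cup\{h\}}$ with
$G_S\times G_{\{h\}}$, and hence $\rho(S\cup\{h\})=\rho(S)\rho(\{h\})$.
Since $N(\{h\},p)=p/s_p$, part (b) follows from \eqref{eq:cheb} applied
to $\{h\}$, $S$ and $S\cup\{h\}$. \qed

\section{Proof of Proposition~\ref{prop:pair}}\label{sec:pair}

We may assume that $p$ is large. Put
$$
u(h):=|\{t\in\Omega_p:t+h\notin\Omega_p\}|=|\Omega_p|-N_2(h,p).
$$
If $t$ is counted by $u(h+h')$, then either $t$ is counted by $u(h)$ or
$t+h$ is counted by $u(h')$. Hence $u(h+h')\le u(h)+u(h')$.

The residues $h,2h,\dots,n^2h$ are distinct, and $\Delta$ has fewer than
$n^2$ roots modulo $p$. So $p\nmid\Delta(jh)$ for some $1\le j\le n^2$.
By Theorem~\ref{thm:local}(b) with $S=\{0\}$, and then \eqref{eq:wan},
$$
n^2u(h)\ge u(jh)=\Bigl(1-\frac1{s_p}\Bigr)|\Omega_p|+O(\sqrt p)
\ge\frac{|\Omega_p|}n-O(\sqrt p).
$$
This is \eqref{eq:pair} with $C_0=1-n^{-3}$. \qed

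\section{Proof of Theorem~\ref{thm:main}}

Write $s=s_q$, and recall that $s_p>1$ for all $p\mid q$. Fix $M\ge1$ and
$0<\eta<1/2$. Implied constants may now also depend on $M$ and $\eta$.

\subsection{Adding one point}

\begin{lem}\label{lem:one}
Let $S\subset[-Ms,Ms]$ be a set of integers with $1\le|S|\le k$, and let
$I\subset[-Ms,Ms]$ be an interval of length $|I|$. Then
\begin{equation}\label{eq:one}
\sum_{\substack{h\in I\cap\Z\\ \Delta_S(h)\ne0}}N(S\cup\{h\},q)
=N(S,q)\left(\frac{|I|}s+O(s^{-1/2+\eta})\right).
\end{equation}
Moreover,
\begin{equation}\label{eq:upper}
\sum_{|h|\le Ms}N(S\cup\{h\},q)\ll N(S,q).
\end{equation}
\end{lem}

\begin{proof}
We always have $N(S\cup\{h\},q)\le N(S,q)$, and $\Delta_S$ has $O(1)$
roots. So \eqref{eq:upper} follows from \eqref{eq:one}, and in proving
\eqref{eq:one} we may assume that $N(S,q)\neq0$. For primes $p\mid q$ and
divisors $d\mid q$, define
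$$
\eps_p(h):=\frac{s_pN(S\cup\{h\},p)}{N(S,p)}-1,\qquad
\eps_d(h):=\prod_{p\mid d}\eps_p(h).
$$
By multiplicativity, the left side of \eqref{eq:one} equals
$$
\frac{N(S,q)}s\sum_{d\mid q}T_d,\qquad\text{where}\quad
T_d:=\sum_{\substack{h\in I\cap\Z\\ \Delta_S(h)\ne0}}\eps_d(h).
$$
Since $T_1=|I|+O(1)$, it remains to show that the $T_d$ with $d>1$ sum to
$O(s^{1/2+\eta})$.

Counting pairs $(t,t+h)$ gives
$\sum_{h\bmod p}N(S\cup\{h\},p)=N(S,p)|\Omega_p|$, so $\eps_p$ has mean
zero. Also $|\eps_p(h)|\le s_p\ll1$ for all $h$. For large $p$, the two
parts of Theorem~\ref{thm:local} give $\eps_p(h)\ll p^{-1/2}$ outside the
$O(1)$ residue classes on which $p\mid\Delta_S(h)$. Hence there is a
constant $K=K(f,k)$ such that
\begin{gather}
\sum_{h\bmod d}\eps_d(h)=0,\qquad
\sum_{h\bmod d}\eps_d(h)^2\le K^{2\omega(d)},\label{eq:mean}\\
|\eps_d(h)|\le K^{\omega(d)}
\left(\frac{\gcd(d,\Delta_S(h))}d\right)^{1/2}\label{eq:point}
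\end{gather}
when $d$ is a prime factor of $q$; primes that are not large are covered
by increasing $K$. By the Chinese remainder theorem, \eqref{eq:mean} and
\eqref{eq:point} then hold for every divisor $d>1$ of $q$.

We bound $T_d$ in two ways. First, the $O(1)$ terms with $\Delta_S(h)=0$
can be restored at a cost of $O(K^{\omega(d)})$. By \eqref{eq:mean} we
may then discard complete periods, which leaves $O(s)$ integers that are
distinct modulo $d$. Cauchy--Schwarz and \eqref{eq:mean} give
$$
T_d\ll K^{\omega(d)}s^{1/2}.
$$
Second, put $A=kn^2$. Each of the $O(s)$ terms of $T_d$ has
$0<|\Delta_S(h)|\ll s^A$, so \eqref{eq:point} gives
$$
T_d\ll K^{\omega(d)}s^{1+A/2}d^{-1/2}\le K^{\omega(d)}s^{A}d^{-1/2}.
$$
Let $\theta=\eta/(A+1)$. Taking the geometric mean of the two bounds,
with weights $1-\theta$ and $\theta$, we obtain
$$
\sum_{\substack{d\mid q\\ d>1}}|T_d|
\ll s^{1/2+A\theta}\sum_{d\mid q}\frac{K^{\omega(d)}}{d^{\theta/2}}
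=s^{1/2+A\theta}\prod_{p\mid q}\bigl(1+Kp^{-\theta/2}\bigr).
$$
By \eqref{eq:wan}, $1+Kp^{-\theta/2}\le s_p^\theta$ for all $p\mid q$
beyond a bound depending only on $f$, $k$ and $\eta$. The product is
therefore $O(s^\theta)$, and the lemma follows.
\end{proof}

\subsection{Conclusion}
Call $\vh\in\Z^{k-1}$ \emph{generic} if $\Delta(h_j-h_i)\ne0$ for all
$0\le i<j\le k-1$. Let $R_k^*(X)$ be the contribution of the generic
$\vh$ to $R_k(X,q)$.

\begin{lem}\label{lem:generic}
Uniformly for convex sets $X\subset[-M,M]^{k-1}$,
$$
R_k^*(X)=\vol(X)+O(s^{-1/2+\eta}).
$$
\end{lem}

\begin{proof}
We use induction on $k$. For $k=2$ this is \eqref{eq:one} with $S=\{0\}$.
For $k>2$, let $Y$ be the projection of $X$ to the first $k-2$
coordinates. The fibre of $X$ over $y\in Y$ is an interval, and its
length $\ell(y)$ is a concave function of $y$. So the sets
$Y_v=\{y\in Y:\ell(y)>v\}$ are convex.

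A tuple $(\vh',h)$ is generic exactly when $\vh'$ is generic and
$\Delta_S(h)\ne0$ for $S=\{0,h_1',\dots,h_{k-2}'\}$. Summing over $h$ by
\eqref{eq:one}, we get
\begin{align*}
R_k^*(X)&=\frac1{|\Omega_q|}
\sum_{\substack{\vh'\in sY\cap\Z^{k-2}\\ \vh'\text{ generic}}}
N_{k-1}(\vh',q)\bigl(\ell(\vh'/s)+O(s^{-1/2+\eta})\bigr)\\
&=\int_0^{2M}R_{k-1}^*(Y_v)\,dv+O\bigl(s^{-1/2+\eta}R_{k-1}^*(Y)\bigr).
\end{align*}
By induction, $R_{k-1}^*(Y)\ll1$ and
$R_{k-1}^*(Y_v)=\vol(Y_v)+O(s^{-1/2+\eta})$. Finally,
$\int_0^{2M}\vol(Y_v)\,dv=\int_Y\ell(y)\,dy=\vol(X)$.
\end{proof}

Now let $X$ be as in Theorem~\ref{thm:main}, and choose $M$ with
$X\subset[-M/2,M/2]^{k-1}$. Let $B$ be the finite set of nonzero integer
roots of $\Delta$. If $\vh\in sX\cap\Z^{k-1}$ is not generic, then, as
$h_0,\dots,h_{k-1}$ are distinct, $h_j-h_i=b$ for some $i<j$ and some
$b\in B$.

Fix $i$, $j$ and $b$, and let $g_1,\dots,g_{k-2}$ be the differences
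$h_m-h_i$ with $m\ne i,j$. They determine $\vh$, because $h_0=0$, and
like $b$ they lie in $[-Ms,Ms]$. By translation invariance,
$$
N_k(\vh,q)=N(\{0,b,g_1,\dots,g_{k-2}\},q).
$$
Summing over $g_{k-2},\dots,g_1$ in turn by \eqref{eq:upper} gives a
total of $O(N_2(b,q))$. Together with Lemma~\ref{lem:generic}, this shows
that
\begin{equation}\label{eq:final}
R_k(X,q)=\vol(X)+
O\biggl(s^{-1/2+\eta}+\sum_{b\in B}\frac{N_2(b,q)}{|\Omega_q|}\biggr).
\end{equation}

For $b\in B$, the bound \eqref{eq:pair} holds with $h=b$ for all
$p\mid q$, since the finitely many primes dividing $b$ are absorbed by
its error term. As $|\Omega_p|\gg p$ and
$\sum_{p\mid q}p^{-1/2}\le2\sqrt{\omega(q)}$, we find that
$$
\frac{N_2(b,q)}{|\Omega_q|}
\le\prod_{p\mid q}\bigl(C_0+O(p^{-1/2})\bigr)
\le C_0^{\omega(q)}e^{O(\sqrt{\omega(q)})}
=C_0^{\omega(q)(1-o(1))}.
$$
Since $\eta$ can be taken arbitrarily small in \eqref{eq:final},
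Theorem~\ref{thm:main} follows. \qed

\begin{thebibliography}{99}

\bibitem{C}
S.~D. Cohen, \emph{The distribution of polynomials over finite fields},
Acta Arith. \textbf{17} (1970), 255--271.

\bibitem{D}
H.~Davenport, \emph{On the distribution of quadratic residues (mod $p$)},
J. London Math. Soc. \textbf{6} (1931), 49--54.

\bibitem{EH}
P.~Erd\H os and H.~Heilbronn, \emph{On the addition of residue classes
mod $p$}, Acta Arith. \textbf{9} (1964), 149--159.

\bibitem{F}
M.~Fried, \emph{On a conjecture of Schur}, Michigan Math. J. \textbf{17}
(1970), 41--55.

\bibitem{FJ}
M.~D. Fried and M.~Jarden, \emph{Field Arithmetic}, 3rd ed., Springer,
2008.

\bibitem{GK}
A.~Granville and P.~Kurlberg, \emph{Poisson statistics via the Chinese
remainder theorem}, Adv. Math. \textbf{218} (2008), 2013--2042;
arXiv:math/0412135.

\bibitem{Ko}
M.~Kosters, \emph{A short proof of a Chebotarev density theorem for
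function fields}, arXiv:1404.6345.

\bibitem{K}
P.~Kurlberg, \emph{Poisson spacing statistics for value sets of
polynomials}, Int. J. Number Theory \textbf{5} (2009), 489--513.
Numbering follows the 2006 preprint, arXiv:math/0602673.

\bibitem{KR}
P.~Kurlberg and Z.~Rudnick, \emph{The distribution of spacings between
quadratic residues}, Duke Math. J. \textbf{100} (1999), 211--242;
arXiv:math/9812046.

\bibitem{P}
J.~Pintz, \emph{On the singular series in the prime $k$-tuple
conjecture}, arXiv:1004.1084.

\bibitem{W}
D.~Wan, \emph{A $p$-adic lifting lemma and its applications to
permutation polynomials}, in: Finite Fields, Coding Theory, and Advances
in Communications and Computing, Lecture Notes in Pure and Appl. Math.
\textbf{141}, Dekker, 1993, 209--216.

\end{thebibliography}

\end{document}
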